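# Depth of Du Bois complexes: length inequalities, a classification, and formal singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burke proved that if $\operatorname{depth}\underline\Omega_X^p+p\ge k$ for $p\le m$, then the same holds for $p\ge k-m-2$. We strengthen this vanishing theorem to an inequality between lengths of local cohomology modules, and to a sharp bound on supports. We prove a converse, which determines all possible sequences $\min\{\dim X,\operatorname{depth}\underline\Omega_X^p+p\}$. We also extend Burke's theorem to formal singularities. The same method bounds cohomological dimension in every regular local ring containing $\mathbb Q$, and answers a question of Varbaro in the remaining unramified case.

## 1. Introduction

A variety is a reduced separated scheme of finite type, over $\mathbb C$ unless stated otherwise. For a variety $X$, let $n$ be the smallest dimension of an irreducible component, and let $\underline\Omega_X^p$ be the Du Bois complexes. For a closed point $x$, put
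$$\mathcal A^{p,q}=\mathcal Ext^{-q}(\underline\Omega_X^p,\omega_X^\bullet),\qquad h_x^{p,q}=\operatorname{length}\mathcal A^{p,q}_x=\operatorname{length}H_x^q(\underline\Omega_X^p)\in\mathbb N\cup\{\infty\}.$$
Then $\operatorname{depth}\underline\Omega_X^p$ is the least $q$ with $\mathcal A^{p,q}\ne0$.

### Known results

Mustață and Popa [MP] showed that these depths determine the local cohomological defect. They conjectured that $\operatorname{depth}\mathcal O_X\ge p+2$ implies $\operatorname{depth}\underline\Omega^p_X\ge2$. Burke deduced this from the following theorem.

> **Theorem** [Bu, Theorem B]. If $\operatorname{depth}\underline\Omega_X^p+p\ge k$ for all $p\le m$, then the same holds for all $p\ge k-m-2$.

Its content lies in the range $m\ge0$, where the hypothesis forces $k\le n$. Chen, Dirks and Olano bounded the codimension of the locus where $\mathbb Q_X[n]$ is not perverse [CDO1]. They also proved that the Hodge filtration on local cohomology is contained in the symbolic Ext filtration [CDO2].

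For an ideal $J$ in a regular local ring $R$, write $\operatorname{cd}(R,J)=\max\{i:H^i_J(R)\neq0\}$. Varbaro [V1, Question 2.19] asked whether $\operatorname{depth}R/J\ge3$ implies $\operatorname{cd}(R,J)\le\dim R-3$. This holds in characteristic $p$ by Peskine–Szpiro [PS], and in unramified mixed characteristic by Ma [Ma]. In equal characteristic zero it was known for graded ideals [V2] and, by Dao–Takagi [DT], when $R$ is essentially of finite type over a field. Ma also proved the depth-four analogue in unramified mixed characteristic, for $R$ essentially of finite type over a DVR.

### New results

**Theorem A.** *Let $k\le n$ and $m\ge-1$.*

1. *Suppose $h_x^{p,q}<\infty$ whenever $p\le m$ and $p+q<k$. Then for every $j<k$,*
$$\sum_{q\le m+1}h_x^{j-q,\,q}\ \le\ \sum_{p\le m}h_x^{p,\,j-p}.$$
2. *Suppose $\operatorname{depth}\underline\Omega_X^p+p\ge k$ for $p\le m$. Then for all $p,q$ with $p+q<k$,*
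$$\dim\operatorname{Supp}\mathcal A^{p,q}\le q-m-2.$$

Negative dimension means empty support. Burke's theorem is the case of (1) in which the right sides vanish. It is also the case $q\le m+1$ of (2). Both bounds are sharp (Remark 3.4).

For $X$ irreducible, put $\delta_p(X)=\min\{n,\operatorname{depth}\underline\Omega_X^p+p\}$.

**Theorem B.** *Let $n\ge1$, and let $\delta_0,\dots,\delta_n$ be integers $\le n$. There is an irreducible $n$-dimensional variety $X$ with $\delta_p(X)=\delta_p$ for all $p$ if and only if*

$(*)$ *for each $p$ with $\delta_p<n$, there is $p'\ge0$ with $p+p'<\delta_p$ and $\delta_{p'}\le\delta_p$.*

Now let $R=K[[x_1,\dots,x_N]]$, with $K$ algebraically closed of characteristic zero, and let $J$ be a nonzero proper ideal. Choose a log resolution $f:Z\to\operatorname{Spec}R$, which exists by Hironaka's theorem. Thus $f$ is projective and an isomorphism away from $V(J)$, the scheme $Z$ is regular, and $E=f^{-1}(V(J))_{\rm red}$ is a simple normal crossing divisor. Using continuous differentials, put
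$$d_p=N-1-\max\{i:R^if_*\Omega_Z^{N-p}(\log E)\ne0\}\qquad(0\le p\le N).$$
For an algebraic germ $(X,y)$ in a smooth $N$-fold, this formula gives $\min\{\operatorname{depth}_y\underline\Omega_X^p,N-1\}$; see (6.1).

**Theorem C.**

1. *Some complex algebraic germ in a smooth $N$-fold has the same numbers $d_0,\dots,d_N$.*
2. *If $m\ge0$ and $d_p+p\ge k$ for $p\le m$, then the same holds for $p\ge k-m-2$.*
3. *We have $d_0\ge\operatorname{depth}R/J$. Hence the Mustață–Popa conjecture holds over $R$: if $p\ge 0$ and $\operatorname{depth}R/J\ge p+2$, then $R^{N-2}f_*\Omega_Z^{N-p}(\log E)=0$.*

Say that an ideal $J$ has *order at least $t$* if $JR_{\mathfrak p}\subset\mathfrak p^tR_{\mathfrak p}$ for every minimal prime $\mathfrak p$ of $J$. Equivalently, $J\subset(\sqrt J)^{(t)}$. Every ideal has order at least $1$, and every $t$-th power has order at least $t$.

**Theorem D.** *Let $R$ be any regular local ring containing $\mathbb Q$, and let $J$ be a proper ideal of order at least $t\ge1$. Then*
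$$\operatorname{cd}(R,J)\le\dim R-\min\{\operatorname{depth}R/J,\ 2t+1\}.$$
*If instead $R$ is an unramified regular local ring of mixed characteristic, the same holds with $2t+2$ in place of $2t+1$.*

The case $t=1$ removes the finite type hypotheses from the theorems of Dao–Takagi and Ma. So Varbaro's question has a positive answer for all unramified regular local rings. For local rings of complex varieties, Theorem D follows by combining [Bu] and [CDO2]. The main new step is the passage to arbitrary rings.

Section 2 refines Burke's weight argument. The principal new ingredients are the constructions of Section 3 and the algebraic models of Section 4. We do not classify values of $\operatorname{depth}\underline\Omega^p_X+p$ above $n$, and our examples for Theorem B are generally not normal.

## 2. Proof of Theorem A

We use mixed Hodge modules [Sa1, Sa2], with right $\mathcal D$-modules. We write $\mathbb Q_X$ for the constant object, $\mathbf D$ for Hodge module duality, and $\mathbb D$ for Grothendieck duality. Cohomology objects $\mathcal H^j$ of complexes of Hodge modules correspond to perverse cohomology. Put
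$$P^j=P^j(X)=\mathcal H^j\mathbb Q_X,\qquad M_j=\mathbf DP^j,\qquad G_p=\operatorname{gr}^F_p\operatorname{DR}.$$
We have $\mathbb DG_p=G_{-p}\mathbf D$ [Sa1, §2.4] and $G_{-p}\mathbb Q_X=\underline\Omega_X^p[-p]$ [Sa3]. Hence there is a spectral sequence
$$E_2^{-e,-j}=\mathcal H^{-e}G_pM_j\ \Longrightarrow\ \mathcal A^{p,\,e+j-p}.\tag{2.1}$$

For a mixed Hodge module $M$, let $\lambda(M)$ be the least $p$ with $F_pM\neq0$, and set $\lambda(0)=\infty$. In a local embedding into a smooth variety $Y$, the complex $G_pM$ has the term $\operatorname{gr}^F_{p-e}M\otimes\bigwedge^eT_Y$ in degree $-e$. So $G_pM$ lies in degrees $[\lambda(M)-p,0]$, and it is the sheaf $F_pM$ when $p\le\lambda(M)$. By strictness, $\lambda$ does not decrease on passing to subquotients.

Only $e\ge0$ occurs in (2.1). Therefore:
$$\text{if }G_pM_i\text{ lies in degree }0\text{ for all }i\le j,\text{ then }\mathcal A^{p,j-p}\cong G_pM_j.\tag{2.2}$$

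The next two lemmas are known; see [Bu] and [PP, Proposition 6.4]. We include proofs because we need them without equidimensionality.

**Lemma 2.1.** *We have $\mathcal A^{p,q}=0$ for all $p\le m$ and $p+q<k$ if and only if $\lambda(M_j)>m$ for all $j<k$.*

*Proof.* The "if" direction follows from (2.1). Conversely, suppose $p:=\min_{j<k}\lambda(M_j)\le m$. The complexes $G_pM_j$ with $j<k$ are sheaves, and one is nonzero. By (2.2), $\mathcal A^{p,j-p}\neq0$ for that $j$. ∎

**Lemma 2.2.** *For $j<n$, the module $P^j$ has weights $\le j-1$.*

*Proof.* Let $\pi:\widetilde X\to X$ be the disjoint union of resolutions of the components $X_\alpha$. Let $C$ be the cone of $\mathbb Q_X\to\pi_*\mathbb Q_{\widetilde X}$. The degree $i$ stalk cohomology of $C$ at $y$ is $\widetilde H^i(\pi^{-1}(y))$, which has weights $\le i$. Upper bounds on weights can be checked on stalks, so $\mathcal H^{j-1}C$ has weights $\le j-1$.

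It remains to show that $P^j\to\mathcal H^j\pi_*\mathbb Q_{\widetilde X}$ is zero. We check this on constructible complexes. The decomposition theorem gives
$$\pi_*\mathbb Q_{\widetilde X}\cong\Big(\bigoplus_\alpha \mathrm{IC}_{X_\alpha}[-\dim X_\alpha]\Big)\oplus B.$$
Comparing dimensions of $H^0(X,-)$ gives $\operatorname{Hom}(\mathbb Q_X,B)=H^0(X,B)=0$. So the map from $\mathbb Q_X$ factors through the first summand, which has no perverse cohomology in degrees $<n$. ∎

**Lemma 2.3.** *Let $L$ be a simple Hodge module of weight $-w$, and put $\lambda=\lambda(L)$.*

1. *$G_pL=0$ unless $\lambda\le p\le w-\lambda$.*
2. *$\dim\operatorname{Supp}\mathcal H^{-e}G_pL\le e+w-p-\lambda$.*
3. *$\operatorname{Supp}F_\lambda L=\operatorname{Supp}L$, and this set has dimension $\le w-2\lambda$.*

*Proof.* A polarization gives $\mathbf DL\cong L(-w)$, hence $G_pL\cong\mathbb DG_{w-p}L$. This proves (1).

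The complex $G_{w-p}L$ lies in degrees $\ge-(w-p-\lambda)$. Every coherent sheaf $\mathcal F$ satisfies $\dim\operatorname{Supp}\mathcal H^{-i}\mathbb D\mathcal F\le i$. Applying this to the cohomology sheaves of $G_{w-p}L$ gives (2).

The $\mathcal D$-module underlying $L$ has no nonzero submodule with smaller support. This gives the equality in (3). The bound is (2) with $e=0$ and $p=\lambda$. ∎

**Proof of Theorem A(2).** Suppose $e\ge0$ and $e+j=p+q<k$. Let $L$ be a simple constituent of $M_j$, of weight $-w$. Lemmas 2.1 and 2.2 give $\lambda(L)\ge m+1$ and $w\le j-1$. By Lemma 2.3(2),
$$\dim\operatorname{Supp}\mathcal H^{-e}G_pL\le e+(j-1)-p-(m+1)=q-m-2.$$
The same bound follows for $M_j$, and then for $\mathcal A^{p,q}$ by (2.1). ∎

**Proof of Theorem A(1).** Shrink $X$ so that the sheaves $\mathcal A^{p,q}$ with $p\le m$ and $p+q<k$ vanish away from $x$. Fix $j<k$.

Let $i\le j$, and let $L$ be a simple constituent of $M_i$ whose support is not $\{x\}$. Lemma 2.1 on $X\setminus\{x\}$ and Lemma 2.3(3) give $\lambda(L)\ge m+1$. Lemmas 2.2 and 2.3(1) then give $G_pL=0$ whenever
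$$p\le m\quad\text{or}\quad p\ge j-m-1.\tag{2.3}$$
For such $p$, only constituents supported at $x$ contribute to $G_pM_i$, and they contribute in degree $0$.

Let $H$ be the direct sum, with multiplicities, of the simple constituents of $P^j$ supported at $x$. It is a sum of pure Hodge structures of weights $\le j-1$. By (2.2),
$$h_x^{p,j-p}=\dim\operatorname{gr}_F^pH\qquad\text{for all }p\text{ satisfying (2.3)}.$$
A Hodge type $(p,p')$ of $H$ with $p\ge j-m-1$ has $p'\le m$. Complex conjugation therefore gives
$$\sum_{p\ge j-m-1}\dim\operatorname{gr}_F^pH\le\sum_{p\le m}\dim\operatorname{gr}_F^pH.$$
This is the required inequality. ∎

## 3. Proof of Theorem B

We use Artin vanishing in the following form [BBD, §4.1]: if $u$ is an affine open immersion, then $u_!$ is perverse exact. It has the following consequence.

**(L)** If $P^i(X)=0$ for $i<c$, and $X'\subset X$ is cut out set-theoretically by $r$ functions, then $P^i(X')=0$ for $i<c-r$.

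**Lemma 3.1 (pinching).** *Let $X$ be irreducible and affine of dimension $n\ge1$. Let $D\subset X$ be closed of dimension $n-1$, and let $u:X\setminus D\to X$ be the inclusion. There is a finite birational map $\nu:X\to X'$ to an irreducible affine variety such that*
$$P^i(X')\cong\nu_*\mathcal H^i(u_!\mathbb Q)\qquad\text{for all } i<n.$$

*Proof.* Choose a Noether normalization $\mathbb C[y_1,\dots,y_{n-1}]\subset\mathcal O(D)$, and let $S\subset\mathcal O(X)$ be its preimage. Then $\mathcal O(X)$ is finite over $S$, so $S$ is finitely generated by the Artin–Tate lemma. Put $X'=\operatorname{Spec}S$.

The ideal of $D$ is also an ideal of $S$, and defines a copy of $\mathbb A^{n-1}$ in $X'$. Its preimage is $D$, and $\nu$ is an isomorphism over its complement. We obtain a triangle
$$\nu_*u_!\mathbb Q\to\mathbb Q_{X'}\to\mathbb Q_{\mathbb A^{n-1}}\xrightarrow{+1}.$$
The only cohomology object of the third term is in degree $n-1$, and it is pure of weight $n-1$. The map to it from $P^{n-1}(X')$ vanishes by Lemma 2.2. Since $\nu_*$ is exact, the result follows. ∎

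Call an irreducible affine variety $X$ of dimension $n\ge1$ a *block* if the modules $P^i(X)$ with $i<n$ are all supported at one point $x$. We then regard them as mixed Hodge structures. Note that $\mathbb Q_X[n]$ is perverse away from $x$.

**Proposition 3.2.** *Let $U$ be a nonempty affine variety, and let $n>e\ge0$. There is a block $X$ of dimension $n$ with*
$$P^i(X)\cong H_c^{i-1-e}(U,\mathbb Q)\qquad\text{for all }i<n.$$

*Proof.* **Step 1: $e=0$, in large dimension.** Embed $U$ as a closed subset of $\mathbb A^M$, with $M\ge1$. Its closure $\overline U\subset\mathbb P^M$ is the zero set of a section $s$ of $\mathcal O(c)^{\oplus r}$, for some $c,r\ge1$. For every large $\ell$ there is a surjection $\phi:\mathcal O(-1)^{\oplus\ell}\to\mathcal O(c)^{\oplus r}$.

Let $W$ be the locus $\{\phi=s\}$ in the total space of $\mathcal O(-1)^{\oplus\ell}$. It is an affine space bundle over $\mathbb P^M$. So it is smooth and irreducible, of dimension $n_1=M+\ell-r$. It meets the zero section exactly in $\overline U$. Take $\ell$ so large that $n_1\ge n+\dim U+2$.

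The total space maps properly to $(\mathbb C^{M+1})^\ell$. This map contracts the zero section to the origin $x$ and is an embedding elsewhere. Let $\pi:W\to X_1$ be the induced map onto the image of $W$. Then $X_1$ is irreducible and affine, $\pi^{-1}(x)=\overline U$ as a set, and $\pi$ is an isomorphism over $X_1\setminus\{x\}$.

Let $W_\infty\subset W$ be the preimage of the hyperplane at infinity. Put $D=\pi(W_\infty)\cup\{x\}$, which has dimension $n_1-1$. Write $u:X_1\setminus D\to X_1$ and $v:W\setminus W_\infty\to W$ for the inclusions. The variety $U$ is closed in $W\setminus W_\infty$, with complement $X_1\setminus D$. This gives a triangle
$$u_!\mathbb Q\to\pi_*v_!\mathbb Q\to i_{x*}R\Gamma_c(U,\mathbb Q)\xrightarrow{+1}.$$

The complex $v_!\mathbb Q$ lies in degree $n_1$, and the fibres of $\pi$ have dimension $\le\dim U$. So the middle term lies in degrees $\ge n_1-\dim U$ [BBD, 4.2.4]. Away from $x$ it lies in degree $n_1$. Thus $\mathcal H^i(u_!\mathbb Q)$ is supported at $x$ for $i<n_1$, and equals $H_c^{i-1}(U)$ for $i<n$. Lemma 3.1 now gives a block of dimension $n_1$ with the required $P^i$ for $i<n$.

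**Step 2: lowering the dimension.** Let $(X,x)$ be a block of dimension $n'\ge2$. Let $X'\subset X$ be the zero set of a general polynomial of degree $\le2$ vanishing at $x$. These polynomials embed $X\setminus\{x\}$. By Bertini's theorem, $X'$ is irreducible of dimension $n'-1$.

The inclusion $u:X\setminus X'\to X$ is affine and misses $x$, so $u_!\mathbb Q$ lies in degree $n'$. Hence $P^i(X')\cong P^i(X)$ for $i<n'-1$. Repeating this proves the proposition for $e=0$.

**Step 3: shifting the degree.** Let $X\subset\mathbb A^M$ be a block of dimension $n'$, with $M\ge n'+2$. Let $B$ be the reduced intersection of $M-n'-1$ general hypersurfaces of large degree containing $X$. By Bertini's theorem, $B\setminus X$ is irreducible of dimension $n'+1$. Every component of $B$ has dimension at least $n'+1$, so $B$ is irreducible.

By (L), $P^i(B)=0$ for $i\le n'$. For the inclusion $u:B\setminus X\to B$, it follows that $\mathcal H^i(u_!\mathbb Q)\cong P^{i-1}(X)$ for $i\le n'$. Applying Lemma 3.1 to $X\subset B$ gives a block $X'$ of dimension $n'+1$ with
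$$P^i(X')\cong P^{i-1}(X)\qquad(i<n'+1).$$
Start with the case $e=0$ in dimension $n-e$, and apply this step $e$ times. ∎

If the modules $P^j(X)$ with $j<n$ have finite support, then (2.2) gives
$$\mathcal A^{p,j-p}\cong(\operatorname{gr}_F^pP^j)^\vee\qquad(j<n).\tag{3.1}$$

**Lemma 3.3.** *Let $a\ge b\ge0$ and $a+b<j<n$. There is a block $X(a,b,j)$ of dimension $n$ with $\delta_a=\delta_b=j$, and with $\delta_p=n$ for all other $p$.*

*Proof.* If $a=b$, take $U=\mathbb A^b$. Otherwise put $r=a-b$. We use an affine version of a quotient construction of Cynk–Hulek [CH].

The curve $C=\{v^2=w^3+1\}$ is an elliptic curve minus a point. The group $\mu_3$ acts by scaling $w$. It acts on the three Hodge pieces of $H_c^*(C)$, of types $(1,0)$, $(0,1)$ and $(1,1)$, by three distinct characters. Let
$$\Gamma=\{\zeta\in\mu_3^r:\textstyle\prod\zeta_i=1\}.$$
A character $\chi_1\boxtimes\dots\boxtimes\chi_r$ is trivial on $\Gamma$ exactly when all the $\chi_i$ are equal. Put $U=(C^r/\Gamma)\times\mathbb A^b$.

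In both cases, the Künneth formula shows that $H_c^*(U)$ has types $(a,b)$ and $(b,a)$ in degree $a+b$, type $(a,a)$ in degree $2a\ge a+b$, and nothing else. Apply Proposition 3.2 with $e=j-1-a-b$, and then (3.1). ∎

**Proof of Theorem B.** *Necessity.* This direction is a reformulation of Burke's theorem. Suppose $\delta_p<n$, and put $q=\delta_p-p$ and $k=\delta_p+1$. Then $\mathcal A^{p,q}\ne0$. Theorem A(2) with $m=-1$ gives $q\ge1$. With $m=q-1$ its conclusion fails, so its hypothesis fails. Thus $\delta_{p'}\le\delta_p$ for some $0\le p'\le q-1$.

*Sufficiency.* We first show how to combine two examples. Let $X_1,X_2$ be irreducible and affine of dimension $n$, with $\mathbb Q_{X_i}[n]$ perverse outside a finite set $\Sigma_i$. Let $X\subset X_1\times X_2$ be a general affine-linear section of codimension $n$. It is irreducible of dimension $n$. By (L), $\mathbb Q_X[n]$ is perverse outside $(\Sigma_1\times X_2)\cup(X_1\times\Sigma_2)$.

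For $x\in\Sigma_1$, the linear space meets $\{x\}\times X_2$ transversally, in a nonempty finite set of smooth points of $X_2$. At these points the projection $X\to X_1$ is étale, by the Jacobian criterion. The same holds with the factors exchanged. Du Bois complexes commute with étale pullback. Hence $\mathbb Q_X[n]$ is again perverse outside a finite set, and
$$\delta_p(X)=\min\{\delta_p(X_1),\delta_p(X_2)\}\qquad\text{for all }p.$$

Now assume $(*)$. For each $p$ with $\delta_p<n$, choose $p'$ as in $(*)$, and take the block of Lemma 3.3 with $\{a,b\}=\{p,p'\}$ and $j=\delta_p$. Since $\delta_{p'}\le\delta_p$, the sequence of this block is termwise at least $(\delta_0,\dots,\delta_n)$, with equality at $p$. Combining these blocks gives the required variety. If there are none, take $\mathbb A^n$. ∎

**Remark 3.4 (sharpness of Theorem A).** For $X(a,b,j)$ with $j=a+b+1$, the structure $P^j$ is pure of weight $j-1$. So A(1) is an equality in degree $j$, and both sides are nonzero when $m\ge b$.

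For A(2), let $p\ge m+1$, $q\ge m+2$ and $p+q<n$. Put $s=q-m-2$, and take $X_0=X(p,m+1,p+m+2)$ of dimension $n-s$. For $X=X_0\times\mathbb A^s$ we have
$$\mathcal A^{p',q'}(X)\cong\bigoplus_i\mathcal A^{p'-i,\,q'-s}(X_0)\boxtimes\Omega^{s-i}_{\mathbb A^s}.$$
So $X$ satisfies the hypothesis with $k=n$, and $\mathcal A^{p,q}(X)$ has support of dimension exactly $q-m-2$.

## 4. Algebraic models of a formal singularity

Let $R=K[[x_1,\dots,x_N]]$, $J$, $f$ and $E=\sum E_i$ be as in Theorem C. Statements about varieties over $K$ reduce to $\mathbb C$: descend the data to a countable algebraically closed subfield, and embed that field in $\mathbb C$. We use this without further comment.

Using approximation theorems to produce equisingular algebraic models is a familiar idea; compare [BPR]. Our models may have dimension much larger than $N$. Property (b) below controls the extra directions.

**Lemma 4.1.** *There exist a smooth $K$-variety $Y$, a closed point $y$, a local $K$-homomorphism $A=\mathcal O_{Y,y}\to R$, an ideal $J_Y$ with $J_YR=J$, and a log resolution $g:(Z_Y,E_Y)\to Y$ of $J_Y$ whose base change to $R$ is $(Z,E)$, with the following properties.*

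(a) *The map $\widehat A\to R$ is surjective. Its kernel is generated by part $\tau_1,\dots,\tau_e$ of a regular system of parameters. In particular, $V=\langle d\tau_1,\dots,d\tau_e\rangle\subset T_y^*Y$ has codimension $N$.*

(b) *For a closed point $z\in g^{-1}(y)$, let $S_z$ be the intersection of the components of $E_Y$ through $z$. Then $V\to T_z^*S_z$ is injective.*

(c) *$\operatorname{pd}_A(A/J_YA)\le\operatorname{pd}_R(R/J)$.*

*If $J$ has order at least $t$, we can arrange that $J_Y$ does too.*

*Proof.* By Popescu's theorem [Po], $R$ is a filtered colimit of smooth $K[x_1,\dots,x_N]$-algebras. Localizing, it is a filtered colimit of local rings $A$ of smooth varieties at $K$-points. Each map $\widehat A\to R$ is a surjection of regular local rings, which gives (a).

Embed $Z\subset\mathbb P^r_R$. On each member of a finite affine open cover of $\mathbb P^r_R$, the scheme $Z$ is defined by $r$ equations, and each $E_i$ by one more. For $A$ sufficiently far along the system, [EGA, §8] lets us descend all of the following:

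- the ideal $J$ and the subschemes $Z$ and $E_i$;
- the cover and the local equations;
- the fact that $f$ is an isomorphism away from $V(J)$;
- the set-theoretic equality $f^{-1}(V(J))=\bigcup E_i$.

Spread these data out over a neighbourhood $Y$ of $y$.

At a closed point $z$ over $y$ we have $T_z^*\mathbb P^r_R=T_z^*\mathbb P^r_Y/V$. Consider the $r$ equations of $Z$ together with the equations of the $E_i$ through $z$. Their differentials are independent in this quotient, because $Z$ is regular and $E$ has simple normal crossings. Hence $Z_Y$ is smooth at $z$, the divisor $E_Y$ has simple normal crossings at $z$, and (b) holds. Since $g$ is proper, it is a log resolution after shrinking $Y$.

For the remaining claims, let $F$ be a bounded complex of finite free $A$-modules. If $F\otimes_AR$ has no homology in positive degrees, then neither does $F$. To see this, pass to $\widehat A$ and remove the $\tau_a$ one at a time, using Nakayama's lemma and the injections
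$$H_i(F)/\tau H_i(F)\hookrightarrow H_i(F/\tau F).$$
For $A$ far enough along the system, a minimal free resolution of $R/J$ lifts to a complex with $H_0=A/J_YA$. This proves (c).

Finally, suppose $J$ has order at least $t$, and put $I=\sqrt J$. Choose $c$ and a nonzerodivisor $s$ on $R/I$ such that
$$I^c\subset J\subset I,\qquad sJ\subset I^t.$$
We may assume that these containments lift to $A$, with an ideal $I_A$ and an element $s_A$. We may also assume that a free resolution $F'$ of $R/I$ lifts to a complex with $H_0=A/I_A$.

The cone of $s:F'\to F'$ has no homology in positive degrees, so the same holds for its lift. Thus $s_A$ is a nonzerodivisor on $A/I_A$, and lies in no minimal prime of $J_YA$. The lifted containments show that $J_YA$ has order at least $t$. So does $J_Y$, after shrinking $Y$. ∎

**Lemma 4.2.** *For every $i$, each irreducible component through $y$ of $\operatorname{Supp}\mathcal H^i_{J_Y}(\mathcal O_Y)$ has codimension at most $N$ in $Y$.*

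*Proof.* Let $u$ be the inclusion of the complement of $V(J_Y)$. As complexes of $\mathcal D$-modules,
$$Ru_*\mathcal O=g_+\mathcal O_{Z_Y}(*E_Y).$$
The fibre at $z$ of the characteristic variety of $\mathcal O_{Z_Y}(*E_Y)$ is the conormal space of $S_z$.

Suppose $\xi\in T_y^*Y$ lies in the characteristic variety of some $R^au_*\mathcal O$. By Kashiwara's estimate for projective direct images [Ka, Theorem 4.2], there is $z\in g^{-1}(y)$ at which the pullback of $\xi$ is conormal to $S_z$. By (b), $\xi$ cannot be a nonzero element of $V$. The same conclusion holds for $\mathcal H^i_{J_Y}(\mathcal O_Y)$, which is a quotient of $R^{i-1}u_*\mathcal O$.

Let $S\ni y$ be a component of its support, of codimension $c$. The characteristic variety contains the closure of the conormal bundle of $S_{\rm reg}$. Its fibre at $y$ therefore contains a $c$-dimensional linear space, namely a limit of conormal spaces. This space meets $V$ only in $0$. Since $V$ has codimension $N$, we get $c\le N$. ∎

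## 5. Proof of Theorem D

We use the following result [CDO2, Theorem A]. Let $X$ be a closed subvariety of a smooth variety $Y$, with radical ideal $I$. Then
$$F_p\mathcal H^i_X(\mathcal O_Y)\subset\operatorname{im}\big(\mathcal Ext^i(\mathcal O_Y/I^{(p+1)},\mathcal O_Y)\to\mathcal H^i_X(\mathcal O_Y)\big).\tag{5.1}$$
The case $p=0$, which suffices for $t=1$, is in [MP].

**Proposition 5.1.** *Let $Y$ be smooth and connected of dimension $d$. Let $J\neq0$ be an ideal of order at least $t\ge 1$, with zero set $X$. Suppose $\mathcal O_Y/J$ has local projective dimension at most $\rho$. Then for $i>\rho$,*
$$\lambda(M_{d-i})\ge t\qquad\text{and}\qquad\operatorname{codim}_Y\operatorname{Supp}\mathcal H_X^i(\mathcal O_Y)\ge i+2t+1.$$

*Proof.* For the inclusion $\iota:X\to Y$ we have $\mathbf D\mathbb Q_X=\iota^!\mathbb Q_Y(d)[2d]$. So $M_{d-i}$ has underlying module $\mathcal H^i_X(\omega_Y)$, and
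$$F_pM_{d-i}=\omega_Y\otimes F_p\mathcal H^i_X(\mathcal O_Y).$$
Since $J\subset I^{(t)}$, the map in (5.1) for $p=t-1$ factors through $\mathcal Ext^i(\mathcal O_Y/J,\mathcal O_Y)=0$. This proves the first claim.

Every component of $X$ has dimension at least $d-\rho>d-i$. By Lemmas 2.2 and 2.3(3), every simple constituent of $M_{d-i}$ has support of dimension at most $(d-i-1)-2t$. ∎

**Proof of Theorem D.** We may assume $J\ne0$. Put $N=\dim R$ and $\rho=\operatorname{pd}R/J=N-\operatorname{depth}R/J$.

Suppose first that $R\supset\mathbb Q$. Complete $R$ and extend its coefficient field to an algebraically closed field. This faithfully flat extension preserves $N$, $\rho$ and $\operatorname{cd}$. It preserves the order condition, because minimal primes of the extended ideal contract to minimal primes of $J$. So we may assume $R=K[[x_1,\dots,x_N]]$.

Take a model as in Lemma 4.1, with $J_Y$ of order at least $t$. Shrink $Y$ so that $\mathcal O_Y/J_Y$ has local projective dimension at most $\rho$.

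Let $i>c:=\max\{\rho,N-2t-1\}$. By Proposition 5.1, every component of $\operatorname{Supp}\mathcal H^i_{J_Y}(\mathcal O_Y)$ has codimension at least $i+2t+1>N$. By Lemma 4.2, no such component passes through $y$.

The Čech complex on generators of $J_YA$ is therefore a bounded complex of flat $A$-modules with no cohomology above degree $c$. This remains true after tensoring with $R$. Hence $\operatorname{cd}(R,J)\le c$, as required.

Now let $R$ be unramified of mixed characteristic $(0,p)$. Ma [Ma] proved that $H_J^i(R)$ is a $\mathbb Q$-vector space for $i>\rho$. For such $i$ it equals $H^i_J(R[1/p])$. The local rings of $R[1/p]$ are regular, contain $\mathbb Q$, and have dimension at most $N-1$. Localization preserves the order condition and does not increase projective dimension. The first case gives $\operatorname{cd}(R,J)\le\max\{\rho,N-2t-2\}$. ∎

## 6. Proof of Theorem C

First let $X$ be a proper closed subvariety of a smooth connected $d$-fold $Y$, with log resolution $f:(Z,E)\to Y$. Steenbrink's triangle [St] is
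$$Rf_*\Omega_Z^p(\log E)(-E)\to\Omega_Y^p\to\underline\Omega_X^p\xrightarrow{+1}.$$
Dualizing it, as in [MP], gives
$$R^if_*\Omega_Z^{d-p}(\log E)\cong\mathcal A^{p,\,d-1-i}\qquad(i\ge1).\tag{6.1}$$
Since the direct image for $i=0$ is nonzero, this justifies the description of $d_p$ in the introduction.

Return to the formal setting, and take a model as in Lemma 4.1.

**Proof of (1).** Choose $\tau'_a\in A$ congruent to $\tau_a$ modulo the square of the maximal ideal of $\widehat A$. Near $y$, the subvariety $Y'=\{\tau'_1=\dots=\tau'_e=0\}$ is smooth of dimension $N$. By (b), the base change $f':(Z',E')\to Y'$ of $g$ is a log resolution of $J_Y\mathcal O_{Y'}$ near $y$. We show that $f$ and $f'$ have the same numbers $d_p$.

Let $T$ be the total space of $(\Omega_Y^1)^{\oplus e}$, and let $o\in T$ be the point $(d\tau_1,\dots,d\tau_e)$ over $y$. Let $g_T:Z_T\to T$ be the base change of $g$. The tautological forms give a map
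$$\mathcal O_{Z_T}^{\oplus e}\to\operatorname{pr}^*\Omega^1_{Z_Y}(\log E_Y).$$
The kernel of $T_z^*Z_Y\to\Omega^1_{Z_Y}(\log E_Y)|_z$ is the conormal space of $S_z$. So by (b), the displayed map has rank $e$ at every point over $o$. After shrinking $T$ around $o$, its cokernel $\mathcal E$ is locally free of rank $N$. Put
$$\mathcal P^a=Rg_{T*}\textstyle\bigwedge^a\mathcal E.$$

The forms $d\tau_1,\dots,d\tau_e$ define a map $\sigma:\operatorname{Spec}R\to T$. The forms $d\tau'_1,\dots,d\tau'_e$ define a map $\sigma':\operatorname{Spec}\mathcal O_{Y',y}\to T$. Both send the closed point to $o$. By the conormal sequence, $\mathcal E$ pulls back to $\Omega^1_Z(\log E)$ and to $\Omega^1_{Z'}(\log E')$ respectively.

Both base changes are Tor-independent of $g_T$. Indeed, $T\to Y$ is flat, and by (b) both $\tau$ and $\tau'$ are regular sequences in the completed local rings of $Z_Y$ at closed points over $y$. Therefore
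$$L\sigma^*\mathcal P^a\cong Rf_*\Omega^a_Z(\log E),\qquad L\sigma'^*\mathcal P^a\cong\big(Rf'_*\Omega^a_{Z'}(\log E')\big)_y.$$
These two complexes have the same derived fibre at the closed point. By Nakayama's lemma, they have the same top nonzero cohomological degree. This proves (1).

**Proof of (2).** Let $X$ be a small representative of the germ given by (1). The hypothesis gives $k\le d_0\le\min\{n,N-1\}$. Let $p\ge k-m-2$. If $p+q<k$, then $q\le m+1$, so Theorem A(2) gives $\mathcal A^{p,q}=0$. Hence $d_p+p\ge k$.

**Proof of (3).** Put $\rho=\operatorname{pd}R/J\ge1$ and $d=\dim Y$. By Lemma 4.1(c), Proposition 5.1 with $t=1$, and Lemma 2.1, the variety $V(J_Y)$ has $\mathcal A^{0,q}=0$ near $y$ for $q<d-\rho$. By (6.1),
$$R^ig_*\omega_{Z_Y}(E_Y)=0\quad\text{near }y,\text{ for }i\ge\rho.$$
We have $\bigwedge^N\mathcal E\cong\operatorname{pr}^*\omega_{Z_Y}(E_Y)$. So $Rf_*\Omega_Z^N(\log E)$ is the derived pullback of $Rg_*\omega_{Z_Y}(E_Y)$, and it also vanishes in degrees $\ge\rho$. Thus $d_0\ge N-\rho=\operatorname{depth}R/J$. The last assertion follows from (2) with $m=0$ and $k=p+2$. ∎
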